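\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\D{{\mathbb D}}
\newcommand\hC{{\hat{\mathbb C}}}
\newcommand\dee{\partial}
\newcommand\no{\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Local rigidity of round carpet limit sets]
{A short proof of local rigidity for Kleinian groups with round
carpet limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ and $\tilde S$ be round Sierpi\'nski carpets that are limit
sets of Kleinian groups acting cocompactly on triples. A theorem of
Merenkov says that a quasiregular map from a connected open subset of
$S$ into $\tilde S$ extends to a M\"obius transformation of $S$ onto
$\tilde S$. We give a short proof that needs only textbook facts about
planar quasiconformal maps and the topology of the carpet, and makes
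no use of the theory of Schottky maps. At each small scale the given
map moves the large complementary discs exactly as some M\"obius
transformation does. Since three discs determine such a
transformation, it is the same at all scales.
\end{abstract}

\maketitle

\section{Preliminaries}\label{s:Intro}

\no
Throughout, a \emph{disc} is an open round disc in the Riemann sphere
$\hC$, and M\"obius transformations preserve orientation. We write
$B(z,r)$ for the Euclidean disc in $\C$ with center $z$ and radius
$r$, and $\D=B(0,1)$. Radii are always Euclidean. Diameters,
separation of points, and uniform convergence on $\hC$ refer to the
chordal metric.

\subsection{Group actions}
A \emph{Kleinian group} is a discrete group $G$ of M\"obius
transformations. Its limit set $S$ is compact and $G$-invariant, and
it is nowhere dense unless $S=\hC$. The action of $G$ on $S$ is
\emph{cocompact on triples} if the space of triples of distinct points
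of $S$ has compact quotient. Equivalently, there is $\epsilon>0$ such
that any three distinct points of $S$ are sent by some element of $G$
to three $\epsilon$-separated points.

\subsection{Schottky sets}\label{SS:Sch}
A \emph{Schottky set} is the complement in $\hC$ of a union of three
or more discs with pairwise disjoint closures. These discs are its
\emph{complementary discs}. Comparing areas, we see that for each
$c>0$ only finitely many of them have diameter at least $c$.

Suppose that a Schottky set $S$ is nowhere dense. Then every
neighborhood of a point of $S$ contains infinitely many complementary
discs. Otherwise a small enough neighborhood of the point would meet
at most one of them, and $S$ would have interior. Also, by Whyburn's
theorem \cite{Wh58}, $S$ is homeomorphic to the standard Sierpi\'nski
carpet. In particular, it is locally connected and has no isolated
points. It also has no local cut points: if $W\subseteq S$ is
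connected and relatively open, then $W\setminus\{p\}$ is connected for
each $p\in W$.

\subsection{Quasiregular and quasiconformal maps}
A non-constant continuous map $F$ from a domain in $\hC$ to $\hC$ is
\emph{$K$-quasiregular} if, in local coordinates, it is of class
$W^{1,2}_{\rm loc}$ and $\|DF\|^2\le K\det DF$ almost everywhere. An
injective $K$-quasiregular map is \emph{$K$-quasiconformal}. As in
\cite{Me14a}, a map $f\colon A\to B$ between subsets of $\hC$ is
called \emph{quasiregular} if it is open for the relative topologies
and extends to a quasiregular map on an open neighborhood of $A$.

The analysis we need consists of the following classical facts, all of
which are in \cite{LV73}.

\begin{itemize}
\item[(Q1)] Suppose that $K$-quasiconformal homeomorphisms $h_n$ of
$\hC$ send three fixed points to $\epsilon$-separated triples. Then a
subsequence converges uniformly to a $K$-quasiconformal homeomorphism
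$h$, and the inverses converge uniformly to $h^{-1}$. If the $h_n$ are
M\"obius transformations, so is $h$.

\item[(Q2)] A homeomorphism of $\hC$ that is $K$-quasiconformal off
finitely many circles is $K$-quasiconformal.

\item[(Q3)] A quasiconformal homeomorphism of $\hC$ is differentiable,
with positive Jacobian, almost everywhere. If its derivative is a
similarity almost everywhere, it is a M\"obius transformation.

\item[(Q4)] The restriction of a quasiconformal map to a compact
subset of its domain extends to a quasiconformal homeomorphism of
$\hC$.

\item[(Q5)] A quasiregular map is locally injective outside a
discrete, relatively closed subset of its domain, the set of its
\emph{critical points}.
\end{itemize}

\subsection{Statement of the result}
We give a new proof of the following theorem of Merenkov
\cite[Theorem~1.1]{Me14a}.

\begin{theorem}\label{T:Main}
Let the Schottky sets $S$ and $\tilde S$ be the limit sets of Kleinian
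groups $G$ and $\tilde G$, and let both actions be cocompact on
triples. Let $A$ be a non-empty, connected, relatively open subset of
$S$. Then every quasiregular map $f\colon A\to\tilde S$ is the
restriction of a M\"obius transformation $m$ with $m(S)=\tilde S$. In
particular, $f$ is injective.
\end{theorem}

The proof in \cite{Me14a}, the only earlier one we know of, rescales
$f$ by group elements at a loxodromic fixed point and shows that the
rescaled maps stabilize. It rests on the differentiability theorem for
quasisymmetric maps of relative Schottky sets \cite{Me12}, on the
stabilization and uniqueness theorems for Schottky maps \cite{Me14b},
and on the global rigidity theorem of Bonk, Kleiner, and Merenkov
\cite{BKM09}. The same tools underlie the recent papers
\cite{Me26,WW26}.

We keep the idea of rescaling by the two groups, but apply it at all
locations and scales, and we follow only the complementary discs. The
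limits of the rescaled maps are defined on the whole sphere, and so
they are M\"obius on $S$. The stabilization theorem is then replaced
by the remark that two complementary discs that meet are equal, and
the uniqueness theorem by the remark that three discs determine a
M\"obius transformation. Nothing from \cite{Me12,Me14b} is needed, and
neither is the theory of hyperbolic groups.

The lemmas of Section~\ref{S:Discs} are known, and we prove them so
that the whole argument is on the page. Lemma~\ref{L:Zoom} is the
usual self-similarity of such limit sets; compare \cite{BK02}.
Lemma~\ref{L:Por} is a form of porosity; compare
\cite[Proposition~1.4]{Bo11}. Lemma~\ref{L:Glob} is a special case of
\cite[Theorem~1.1]{BKM09}. Its proof, by reflection and
differentiation, follows that paper, with a shortcut in showing that
the reflected discs shrink. For earlier results of this type see
\cite{Sch95,Fr06}. The new part of the argument is
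Section~\ref{S:Proof}.

\section{Schottky sets and their complementary discs}\label{S:Discs}

\no
In the first two lemmas $S$ and $G$ are as in Theorem~\ref{T:Main},
and we assume that $\infty\in S$.

\begin{lemma}\label{L:Zoom}
Given $z_n\in S\cap\C$ and $r_n>0$, there are elements $g_n\in G$ and
maps $\alpha_n(w)=z_n+a_nw$, $|a_n|=r_n$, such that a subsequence of
$\beta_n=g_n\circ\alpha_n$ converges uniformly to a M\"obius
transformation $\beta$.
\end{lemma}

\begin{proof}
The circle $\dee B(z_n,r_n)$ separates the points $z_n$ and $\infty$
of $S$, so it does not lie in a complementary disc. Hence it contains
a point $z_n+a_n$ of $S$. Then $\alpha_n$ sends $0,1,\infty$ into $S$.
Choose $g_n$ that makes these three points $\epsilon$-separated, and
apply (Q1).
\end{proof}

\begin{lemma}\label{L:Por}
There is $\delta>0$ such that every disc $B(z,r)$ with $z\in S\cap\C$
contains three complementary discs of radius at least $2\delta r$.
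Consequently, $S$ has measure zero.
\end{lemma}

\begin{proof}
Suppose that $B(z_n,r_n)$ is a counterexample for $\delta=1/n$, and
pass to the subsequence given by Lemma~\ref{L:Zoom}. Since
$\beta(0)=\lim g_n(z_n)$ is in $S$, the set $\beta(B(0,1/2))$ contains
three complementary discs $D_1,D_2,D_3$. For large $n$ the discs
$\beta_n^{-1}(D_i)$ lie in $\D$, and their radii exceed some $c>0$
independent of $n$. So the complementary discs
$g_n^{-1}(D_i)=\alpha_n(\beta_n^{-1}(D_i))$ lie in $B(z_n,r_n)$ and
have radii at least $cr_n$, a contradiction. The last claim holds
because $S$ has no Lebesgue density points.
\end{proof}

\begin{lemma}\label{L:Three}
A M\"obius transformation that preserves each of three discs with
pairwise disjoint closures is the identity.
\end{lemma}

\begin{proof}
We may assume that two of the discs are $\D$ and
$\{|z|>R\}\cup\{\infty\}$, where $R>1$. The only pair of points
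symmetric in both boundary circles is $\{0,\infty\}$. So the
transformation fixes $0$ and $\infty$, and is a rotation. It also
fixes the center of the third disc, which is not $0$.
\end{proof}

\begin{lemma}\label{L:Glob}
Let $S$ and $\tilde S$ be Schottky sets, with $S$ of measure zero. A
$K$-quasiconformal homeomorphism $h$ of $\hC$ with $h(S)=\tilde S$
agrees on $S$ with a M\"obius transformation.
\end{lemma}

\begin{proof}
We may assume that $\infty\in S$ and $h(\infty)=\infty$. Starting with
$S_0=S$ and $h_0=h$, we construct increasing compact sets $S_n$ of
measure zero and $K$-quasiconformal homeomorphisms $h_n$ of $\hC$,
such that the components of $\hC\setminus S_n$ are discs and $h_n$
maps them onto discs. For such a component $D$, let $R_D$ and
$\tilde R_D$ be the reflections in $\dee D$ and $h_n(\dee D)$. Set
$$
S_{n+1}=S_n\cup\bigcup_D R_D(S_n),\qquad
h_{n+1}=\begin{cases}
h_n&\text{on } S_n,\\
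\tilde R_D\circ h_n\circ R_D&\text{on each } D.
\end{cases}
$$
The components of $\hC\setminus S_{n+1}$ are the discs $R_D(D')$,
where $D\ne D'$ are components of $\hC\setminus S_n$, and $h_{n+1}$
maps them onto the discs $\tilde R_D(h_n(D'))$. If $h_n$ is altered as
above in only finitely many discs $D$, the result is a
$K$-quasiconformal homeomorphism by (Q2). Since $h_{n+1}$ is a
pointwise limit of such maps, all equal to $h$ on $S$, it is one as
well by (Q1). Again by (Q1), a subsequence of $(h_n)$ converges to a
quasiconformal homeomorphism $H$, and $H=h_n$ on $S_n$ for every $n$.

Almost every $x\in\C$ lies in no $S_n$, and so it lies in nested discs
$D_0\supseteq D_1\supseteq\cdots$, where $D_n$ is a component of
$\hC\setminus S_n$. The disc $D_1$ is bounded, because
$\bar D_1\subseteq D_0\subseteq\C$. For $n\ge1$, the disc $D_{n+1}$
omits the center of $D_n$, which is the point
$R_{D_n}(\infty)\in S_{n+1}$. Hence the radii $\rho_n$ of these discs
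satisfy $\rho_{n+1}\le\rho_n/2$.

Suppose also that $H$ has an invertible derivative $L$ at $x$. The
maps
$$
w\mapsto\big(H(x+\rho_nw)-H(x)\big)/\rho_n
$$
converge to $L$ uniformly for $|w|\le2$, and they send the circles
$(\dee D_n-x)/\rho_n$ to circles. A subsequence of the circles
$(\dee D_n-x)/\rho_n$ converges to a circle $C$ of radius $1$. The
ellipse $L(C)$ is then a limit of circles, so it is a circle, and $L$
is a similarity. By (Q3), $H$ is a M\"obius transformation.
\end{proof}

\section{Proof of Theorem~\ref{T:Main}}\label{S:Proof}

\no
Let $F$ be a quasiregular extension of $f$ to a domain containing $A$,
and let $p\in A$ be a point that is not critical for $F$. We first
show that $f$ agrees near $p$ with a M\"obius transformation of $S$
onto $\tilde S$. After a M\"obius change of coordinates we may assume
that $\infty\in S$ and $p\ne\infty$.

Choose a disc $V_0$ about $p$ on which $F$ is injective and such that
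$S\cap V_0\subseteq A$. As $f$ is open, $f(S\cap V_0)=\tilde S\cap O$
for some open set $O\subseteq\hC$. Let $V$ be a disc about $p$ with
$\bar V\subseteq V_0\cap F^{-1}(O)$. By (Q4), there is a
quasiconformal homeomorphism $\Phi$ of $\hC$ equal to $F$ on $V$. By
the injectivity of $F$ on $V_0$,
\begin{equation}\label{E:Exact}
x\in S\iff\Phi(x)\in\tilde S\qquad\text{for } x\in V.
\end{equation}
In particular, if $D$ is a complementary disc of $S$ and
$\bar D\subseteq V$, then $\Phi(D)$ is a complementary disc of
$\tilde S$: it is a domain that misses $\tilde S$ and has its boundary
in $\tilde S$.

Fix $\delta$ as in Lemma~\ref{L:Por}, and let $B=B(z,r)$ with
$z\in S\cap\C$. Call a complementary disc of $S$ \emph{large in $B$}
if it lies in $B$ and has radius at least $\delta r$. A \emph{model on
$B$} is a M\"obius transformation $m$ such that $m(S)=\tilde S$ and
$$
m(D)=\Phi(D)\quad\text{for every $D$ that is large in $B$.}
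$$

\medskip
\no
{\bf Step 1.} \emph{There is $\rho>0$ such that a model exists on
every disc $B(z,r)\subseteq B(p,\rho)$ with $z\in S$.}

\smallskip
Otherwise there are discs $B_n=B(z_n,r_n)\subseteq B(p,1/n)$, with
$z_n\in S$, that have no model. Take $g_n,\alpha_n,\beta_n$ from
Lemma~\ref{L:Zoom}, pass to a subsequence with $\beta_n\to\beta$, and
put $q=\beta(\infty)$. Since $\alpha_n\to p$ uniformly on bounded
subsets of $\C$, the maps $g_n^{-1}=\alpha_n\circ\beta_n^{-1}$
converge to $p$ locally uniformly on $\hC\setminus\{q\}$.

Fix three points of $S\setminus\{q\}$. For large $n$ the map
$\Phi\circ g_n^{-1}$ sends them into $\tilde S$, by \eqref{E:Exact}.
So there are $\tilde g_n\in\tilde G$ such that
$$
h_n=\tilde g_n\circ\Phi\circ g_n^{-1}
$$
sends them to uniformly separated triples. By (Q1), we may assume that
$h_n$ converges uniformly to a quasiconformal homeomorphism $h$ of
$\hC$.

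We check that $h(S)=\tilde S$. Let $x\ne q$. By \eqref{E:Exact}, the
sets $S$ and $h_n^{-1}(\tilde S)$ coincide in a fixed neighborhood of
$x$ for all large $n$. Thus, if $x\in S$, then
$h(x)=\lim h_n(x)\in\tilde S$. If $h(x)\in\tilde S$, then
$x=\lim h_n^{-1}(h(x))\in S$. So the closed sets $S$ and
$h^{-1}(\tilde S)$ coincide off $q$. Neither has isolated points, and
hence they are equal.

By Lemmas~\ref{L:Por} and~\ref{L:Glob}, $h$ agrees on $S$ with a
M\"obius transformation $m$. For each complementary disc $\Delta$ of
$S$ we have $m(\Delta)=h(\Delta)$, since these are complementary discs
of $\tilde S$ with the same boundary.

Now let $D$ be large in $B_n$. Then $\alpha_n^{-1}(D)\subseteq\D$ has
radius at least $\delta$. The maps $\beta_n^{-1}$ are equicontinuous,
so the diameter of $g_n(D)=\beta_n(\alpha_n^{-1}(D))$ has a positive
lower bound independent of $n$ and $D$. Therefore $g_n(D)$ belongs to
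a fixed \emph{finite} family $\mathcal F$ of complementary discs of
$S$.

Take $n$ so large that $\bar B_n\subseteq V$ and that $h_n(\Delta)$
meets $h(\Delta)$ for every $\Delta\in\mathcal F$. If $D$ is large in
$B_n$ and $\Delta=g_n(D)$, then $h_n(\Delta)=\tilde g_n(\Phi(D))$ and
$h(\Delta)=m(g_n(D))$ are complementary discs of $\tilde S$ that meet.
Hence they are equal. This says that $\tilde g_n^{-1}\circ m\circ g_n$
is a model on $B_n$, a contradiction.

\medskip
\no
{\bf Step 2.} \emph{If $m$ is a model on $B(p,\rho)$, then $\Phi=m$ on
$S\cap B(p,\rho/2)$.}

\smallskip
Let $z\in S\cap B(p,\rho/2)$. Put $B_0=B(p,\rho)$ and
$B_k=B(z,2^{-k}\rho)$ for $k\ge1$. By Step~1, each $B_k$ has a model
$m_k$, where we take $m_0=m$. The disc $B_{k+1}$ lies in $B_k$ and has
half its radius. So the three complementary discs that
Lemma~\ref{L:Por} provides in $B_{k+1}$ are large in both $B_{k+1}$
and $B_k$. Each of them is preserved by $m_k^{-1}\circ m_{k+1}$, and
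Lemma~\ref{L:Three} gives $m_{k+1}=m_k$.

Thus $m$ is a model on every $B_k$. Choose $D_k$ large in $B_k$. Then
$m(D_k)=\Phi(D_k)$, and the discs $D_k$ shrink to $z$. By continuity,
$m(z)=\Phi(z)$.

\medskip
\no
{\bf Step 3.} \emph{Conclusion.}

\smallskip
We have shown that near each non-critical point $p\in A$ the map $f$
agrees with a M\"obius transformation $m_p$ of $S$ onto $\tilde S$.
Since $S$ has no isolated points, $m_p$ is unique and is a locally
constant function of $p$.

If $c\in A$ is a critical point, then by (Q5) it has a connected open
neighborhood $W$ in $A$ with no other critical points. The set
$W\setminus\{c\}$ is connected, by Subsection~\ref{SS:Sch}, so $m_p$
is constant on it. By continuity, $f$ agrees with this transformation
on all of $W$. Therefore $m_p$ is defined and locally constant on all
of $A$. As $A$ is connected, $m_p$ is a single M\"obius transformation
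$m$, with $m(S)=\tilde S$ and $f=m|_A$. \qed

\end{document}
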